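# Sum rule for spectral functions in disordered spin chains at infinite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency spectral function of the random field Heisenberg chain is commonly described by a fitted distribution of relaxation times, with the stiffness treated as a separate quantity. Here we prove that the two are tied together at every disorder strength and every nonzero interaction. We establish a non-crossing rule for the many-body levels and derive from it an exact sum rule. It implies that a finite stiffness of the local spins forces the mean inverse moment of the regular part of their spectral function to grow exponentially with the system size. At strong disorder the growth rate approaches that of the Heisenberg time, whereas in the Anderson insulator the growth is at most polynomial. The results turn the comparison of relaxation and Heisenberg times into a rigorous criterion for ergodicity, and they constrain the parameters of the phenomenological theory.

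---

*Introduction.* Much of what is known about ergodicity breaking in disordered interacting systems comes from finite chains. The standard example is the random field Heisenberg chain,

$$
\hat H=\sum_i\big(\hat S^x_i\hat S^x_{i+1}+\hat S^y_i\hat S^y_{i+1}+\Delta \hat S^z_i\hat S^z_{i+1}\big)+\sum_i h_i\hat S^z_i ,\tag{1}
$$

with independent fields $h_i$ uniform in $[-W,W]$. Numerical studies place the onset of nonergodic behavior where the slowest relaxation time meets the Heisenberg time $t_{\rm H}$ [1], and they find spectral functions close to $1/\omega$ [2,3].

Vidmar, Krajewski, Bonča and Mierzejewski [4] explained these observations by the proximity to the Anderson insulator at $\Delta=0$. They conjectured that its local integrals of motion acquire relaxation times with a density $\propto\tau^{-\mu}$ up to a cutoff $\tau_{\max}$, and they fitted $\mu$ and $\tau_{\max}$ independently. The fits give $\mu\approx1$ when $\tau_{\max}\approx t_{\rm H}$, and $\mu>1$ when $\tau_{\max}>t_{\rm H}$. Heuristic theories of many-body resonances [5–7] obtain similar power laws by assuming a localized phase and counting its avoided crossings.

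Rigorous work has addressed other questions. De Roeck, Giacomin, Huveneers and Prośniak proved that resonance-free segments exist at strong disorder and make transport anomalous [8]. Proofs of full many-body localization need an assumption on level statistics or specially distributed couplings [9,10]. To our knowledge, none of these results shows that the interaction in Eq. (1) produces anomalously large spectral weight at small nonzero frequencies.

In this Letter we prove such a statement, without assuming localization, eigenstate thermalization or any level statistics. The mechanism is that levels with different velocities cannot pass through each other, so they must collide, and collisions are visible in the spectral function. Relations between level velocities, curvatures and dissipation have a long history for chaotic and mesoscopic systems [11–13], and parametric level dynamics was applied to localized chains in Ref. [7]. Our contribution is an exact version for the model (1). Proofs are given in the Supplemental Material.

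*Spectral function.* We take an even number of sites $L\ge6$, open or periodic boundaries, and the sector $S^z_{\rm tot}=0$ of dimension $\mathcal D=\binom{L}{L/2}$. The levels $E_1\le\dots\le E_{\mathcal D}$ lie in an interval of length

$$B=L\,(W+1+|\Delta|/2).$$

Up to powers of $L$, $t_{\rm H}$ equals $\mathcal D$. We write $\langle\cdots\rangle_n=\mathcal D^{-1}\sum_n(\cdots)$ for the average over eigenstates and $\mathbb E$ for the disorder average.

The observables are $\hat A=\sum_ic_i\hat S^z_i$, whose norm is at most $a=\frac12\sum_i|c_i|$. The spin imbalance has $c_i=2(-1)^i/\sqrt L$ and $a=\sqrt L$. The local spin $\hat Z_x=2\hat S^z_x$ has $a=1$. As in Ref. [4], the integrated spectral function consists of the stiffness $\langle A_{nn}^2\rangle_n$ and the regular part

$$
\tilde I(\omega)=\frac1{\mathcal D}\sum_{m\ne n}\theta(\omega-|E_m-E_n|)\,A_{mn}^2 .\tag{2}
$$

Our central quantity is the inverse moment of the regular part,

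$$
\mathcal T=\int_0^\infty\frac{\tilde I(\omega)}{\omega^2}\,d\omega=\frac1{\mathcal D}\sum_{m\ne n}\frac{A_{mn}^2}{|E_m-E_n|}.\tag{3}
$$

It plays the role of a mean relaxation time. Frequencies above $\omega$ contribute at most $a^2/\omega$ to the sum. Hence at least half of $\mathbb E\mathcal T$ comes from frequencies below $2a^2/\mathbb E\mathcal T$.

*Comparison with the noninteracting limit.* At $\Delta=0$ only single-particle transitions enter Eq. (3). For both the imbalance and the local spin,

$$
\mathbb E\mathcal T\le \frac{L^2}{3W}\qquad(\Delta=0),\tag{4}
$$

see Sec. S2. Many-body levels of the Anderson insulator cross freely when a field is varied. The first result is that any interaction removes these crossings.

**Theorem 1.** *For every $\Delta\neq0$, the set of fields $h\in\mathbb R^L$ at which $\hat H$ has a degenerate level in the sector has dimension at most $L-2$.*

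This is the rule of von Neumann and Wigner [14]. Their parameter count concerns generic matrices and does not apply to Eq. (1), as the case $\Delta=0$ shows. The proof is in Sec. S1.

*Low-frequency regime.* Divide the ordered levels into $M\le\mathcal D$ groups of consecutive levels, with sizes differing by at most one. Let $\bar E_n$ and $\bar A_n$ be the means of the energies and of the diagonal matrix elements over the group containing $n$. Then

$$
V_M=\big\langle (A_{nn}-\bar A_n)^2\big\rangle_n\tag{5}
$$

is the part of the stiffness that is not explained by the microcanonical average. It is the usual measure of the violation of eigenstate thermalization.

**Theorem 2.** *For all $W>0$, $\Delta\ne0$ and $M$,*

$$
\mathbb E V_M=\mathbb E\,\frac1{\mathcal D}\sum_{m\ne n}A_{mn}^2\left[\frac{\bar E_m-\bar E_n}{E_m-E_n}-1\right]+R,\qquad |R|\le\frac{4a^2B}{MW},\tag{6}
$$

*and*

$$
\frac{M\,(\mathbb E V_M)^2}{128\,a^2B}-\frac{a^2}{2W}\;\le\;\mathbb E\mathcal T\;\le\;\frac{a^2\mathcal D}{2W}.\tag{7}
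$$

For exponentially large $M$ the remainder $R$ is exponentially small. Equation (6) then determines the diagonal fluctuations from the energies and the off-diagonal matrix elements.

Equation (7) is most transparent for $M=\mathcal D/2$, where $V_M$ measures the differences of $A_{nn}$ between neighboring eigenstates. If $\mathbb EV_M$ is at least an inverse power of $L$, then $\mathbb E\mathcal T$ equals $t_{\rm H}$ up to powers of $L$. Conversely, if $\mathbb E\mathcal T$ is exponentially smaller than $t_{\rm H}$, these differences are exponentially small. For the imbalance, this proves that ergodicity cannot break in this sense before the relaxation time reaches the Heisenberg time.

For local spins the groups can be eliminated. Let $\mathcal T_{\rm loc}$ and $D$ be the site averages of the inverse moment and of the stiffness of $\hat Z_x$. They are also the averages of these quantities over imbalances with all $2^L$ sign patterns. Define

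$$
\varphi(y)=\tfrac12\Big[(1+\sqrt y)\ln(1+\sqrt y)+(1-\sqrt y)\ln(1-\sqrt y)\Big],
$$

so that $\varphi(y)\ge y/2$ and $\varphi(1)=\ln2$. We write $(t)_+=\max(t,0)$.

**Theorem 3.** *For all $W>0$, $\Delta\ne0$, $0<y<1$ and $\vartheta>0$,*

$$
\mathbb E\mathcal T_{\rm loc}\ \ge\ \frac{\vartheta\;\mathbb E(D-y-\vartheta)_+}{182\sqrt L\,B}\;e^{L\varphi(y)}-\frac1{2W}.\tag{8}
$$

Choosing $\vartheta=1/L$ and $y=\mathbb ED-2/L$ gives

$$
\mathbb ED\le\frac2L\left\{1+\ln\Big[182\,L^{5/2}B\Big(\mathbb E\mathcal T_{\rm loc}+\frac1{2W}\Big)\Big]\right\}.\tag{9}
$$

(If $\mathbb ED\le2/L$, this holds trivially.) Any subexponential growth of $\mathbb E\mathcal T_{\rm loc}$ therefore implies a vanishing stiffness. Polynomial growth implies $\mathbb ED=O(\ln L/L)$. This is optimal up to the logarithm, since energy conservation alone gives a stiffness of order $1/L$.

*Proximity to Anderson insulator.* The stiffness can be bounded from below in two regimes, where the theorems give unconditional growth laws (Sec. S4).

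**Corollary.**

*(i) For open chains and every $W>0$ there is $c(W)>0$ such that, for all large $L$,*

$$
\liminf_{\Delta\to0,\ \Delta\ne0}\mathbb E\mathcal T_{\rm loc}\ge e^{c(W)L}.\tag{10}
$$

*(ii) For open chains, fixed $\Delta\ne0$ and all sufficiently large $W$,*

$$
\ln2-\epsilon(W)\le\liminf_{L\to\infty}\frac{\ln\mathbb E\mathcal T_{\rm loc}}{L}\le\limsup_{L\to\infty}\frac{\ln\mathbb E\mathcal T_{\rm loc}}{L}\le\ln2,\tag{11}
$$

*where $\epsilon(W)\to0$ as $W\to\infty$.*

*(iii) For the imbalance, at fixed $L$ and $\Delta\neq0$,*

$$
\liminf_{W\to\infty}W\,\mathbb E\mathcal T\ge\frac{\mathcal D}{2\sqrt L}.\tag{12}
$$

Equations (4) and (10) show that the noninteracting limit is singular at every disorder strength. An arbitrarily weak interaction creates low-frequency weight whose inverse moment is exponentially large, and the stiffness of the Anderson insulator sets a lower bound on the exponent. Equation (11) holds at fixed $W$ and $\Delta$, including the Heisenberg point, whether or not the infinite chain is localized.

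The same lower bounds apply to the fidelity susceptibility $\chi_n=\sum_{m\ne n}A_{mn}^2/(E_m-E_n)^2$ studied in Ref. [3]. Indeed, the Cauchy–Schwarz inequality gives $a\langle\sqrt{\chi_n}\rangle_n\ge\mathcal T$.

*Consequences for the relaxation times.* The model of Ref. [4] is

$$
\tilde I_{\rm M}(\omega)=\frac{2\bar D_0}{\pi}\int_{\tau_{\min}}^{\tau_{\max}}\frac{d\tau}{\tau^{\mu}}\arctan(\omega\tau),
$$

with initial slope $s_0=(2\bar D_0/\pi)\int_{\tau_{\min}}^{\tau_{\max}}\tau^{1-\mu}d\tau$. Since $\mathbb E\mathcal T$ is finite, the linear regime cannot continue to $\omega=0$. Suppose that the model is accurate within a factor $C$, apart from level repulsion below some frequency $\omega_c$. Precisely, assume

$$
\mathbb E\tilde I(\tau_{\max}^{-1})\ge C^{-1}\tilde I_{\rm M}(\tau_{\max}^{-1}),\qquad
\mathbb E\tilde I(\omega)\le C\,\tilde I_{\rm M}(\omega)\min\{1,\omega/\omega_c\}\quad(\omega\le\omega_0),
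$$

where $\omega_0>\omega_c$ is the fixed upper end of the fitting range. Using $\tilde I(\omega)\le\omega\mathcal T$ and $\pi t/4\le\arctan t\le t$ for $0\le t\le 1$, with the upper inequality valid for all $t\ge0$, we obtain

$$
\frac{\pi s_0}{4C}\le\mathbb E\mathcal T\le Cs_0\Big[1+\ln\frac{\omega_0}{\omega_c}\Big]+\frac{a^2}{\omega_0}.\tag{13}
$$

Let $C$, $\bar D_0^{\pm1}$, $\tau_{\min}^{\pm1}$ and $\ln(\omega_0/\omega_c)$ be subexponential in $L$, and let $\mathbb EV_{\mathcal D/2}$ be at least an inverse power of $L$. For fixed $\mu$, Eqs. (7) and (13) then exclude $\mu\ge2$ (for $\mu=2$, unless $\ln\tau_{\max}$ is itself exponentially large). For $\mu<2$ they give

$$
(2-\mu)\ln\tau_{\max}=\ln t_{\rm H}+o(L).\tag{14}
$$

The two fitting parameters are thus not independent. At this level of accuracy, $\mu=1$ corresponds to $\tau_{\max}\approx t_{\rm H}$, and $\mu>1$ to $\tau_{\max}\gg t_{\rm H}$. This is the trend reported in Ref. [4]. A relation of this form also follows heuristically from resonance counting [6,7]. Unlike the theorems and the corollary, Eq. (14) is conditional on the phenomenological form.

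*Conclusions.* We proved that the stiffness and the regular part of the spectral function of the random field Heisenberg chain obey an exact sum rule at every disorder strength and every nonzero interaction. A finite chain can retain memory of its local spins only if the regular part has an exponentially large mean inverse moment. At strong disorder this does occur, with a rate close to that of the Heisenberg time.

The results concern disorder averages in finite systems, which may be dominated by rare samples. They do not bound how narrow the avoided crossings are, so they neither prove a power law nor determine $\mu$. For the imbalance at fixed $W$, the lower bound is expressed through $V_M$ and not through the full stiffness. A quantitative version of Theorem 1 would be the natural next step toward the line shape in the thermodynamic limit.

---

# Supplemental Material

## S1. Details about the level crossings

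We prove Theorem 1. A hypersurface of crossings would extend to infinite fields, where it can be analyzed with blocks of size at most four. Studying a spectral variety through its behavior at infinity is a familiar strategy for Fermi curves [15].

Label the basis states by occupations $\sigma\in\{0,1\}^L$ with $\sum_i\sigma_i=L/2$. Up to a multiple of the identity,

$$H(h)=\mathrm{diag}(h\cdot\sigma)+H(0).$$

Call $\pm(e_x-e_y)$ a *bond vector* if $x,y$ are neighbors, where $e_x$ are the unit vectors. An off-diagonal element of $H$ is $1/2$ if the two configurations differ by a bond vector, and zero otherwise. We allow complex $h$, and call a matrix *degenerate* if it has an eigenspace of dimension at least two. The *top part* of a polynomial is its homogeneous part of highest degree.

**Reduction to a polynomial.** The set of $h\in\mathbb C^L$ with degenerate $H(h)$ is closed and is the projection of an algebraic set, so it is algebraic. It lies in the zero set of the discriminant

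$$\mathrm{Disc}(h)=\prod_{m<n}(E_m-E_n)^2 .$$

The top part of $\mathrm{Disc}$ is the product of $[(\sigma-\sigma')\cdot h]^2$ over all pairs of configurations. In particular, $\mathrm{Disc}\not\equiv0$.

Suppose that the real degenerate points have dimension $L-1$. Then there is a nonconstant irreducible polynomial $p$ such that $H(h)$ is degenerate at every complex zero of $p$. This $p$ divides $\mathrm{Disc}$. Its top part is therefore a product of linear forms $s\cdot h$, with $s\in\{0,\pm1\}^L$ and $\sum_is_i=0$. Let $\mathcal S$ be the nonempty set of all such vectors $s$, taken with both signs. We derive a contradiction.

**The limit of large fields.** For $g\in\mathbb R^L$, group the configurations into *blocks* with equal $g\cdot\sigma$. Let $H_g(\eta)$ be the matrix $H(\eta)$ with all elements between different blocks deleted.

**Lemma.** *Let $s\in\mathcal S$ and $s\cdot g=0$. There is an irreducible polynomial $q(\eta)$ with two properties. Its top part is a product of forms $s'\cdot\eta$ with $s'\in\mathcal S$, one of which is $s\cdot\eta$. Moreover, one fixed block of $H_g(\eta)$ is degenerate at all zeros of $q$.*

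*Proof.* For a factor $f$ of $\mathrm{Disc}$ write

$$f(\Lambda g+\eta)=\Lambda^{k}f_g(\eta)+\text{lower powers of }\Lambda,\qquad f_g\not\equiv0 .$$

Let the top part of $f$ have $d$ linear factors, $m$ of which vanish at $g$. The terms of total degree $d$ in $(\Lambda,\eta)$ show that $k\ge d-m$. If $k=d-m$, they also show that the top part of $f_g$ is proportional to the product of those $m$ factors.

For $f=\mathrm{Disc}$ equality holds. Indeed, by Gershgorin's theorem, eigenvalues belonging to the same block differ by $O(1)$ and all others by $O(\Lambda)$, so $k\le d-m$. The numbers $k,d,m$ add under multiplication, and hence equality also holds for the factor $p$.

Now let $p_g(\eta)=0$. Since $\Lambda^{-k}p(\Lambda g+\cdot)\to p_g$ locally uniformly, Hurwitz's theorem gives points $\eta_\Lambda\to\eta$ with $p(\Lambda g+\eta_\Lambda)=0$. At each of them $H(\Lambda g+\eta_\Lambda)$ has two orthonormal eigenvectors with a common eigenvalue. Along a subsequence, this eigenvalue is $\Lambda\gamma+e_\Lambda$, where $\gamma$ is a fixed value of $g\cdot\sigma$, and both $e_\Lambda$ and the vectors converge. The eigenvalue equation forces the limiting vectors to lie in the block $\gamma$. Projecting it on that block shows that they are eigenvectors of $H_g(\eta)$ with a common eigenvalue.

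Take for $q$ an irreducible factor of $p_g$ whose top part contains $s\cdot\eta$. Its zero set is irreducible and is covered by the finitely many algebraic sets on which a given block is degenerate. It therefore lies in one of them. ∎

We will use that a tridiagonal matrix with nonzero off-diagonal elements is never degenerate.

**Rule 0: $\mathcal S$ contains no bond vector.** If $s$ were one, choose $g$ generic subject to $s\cdot g=0$. Every block is then $1\times1$, or $2\times2$ with off-diagonal element $1/2$. This contradicts the lemma.

Now fix $s\in\mathcal S$ and a bond $(x,y)$. Let $s^\circ$ be $s$ with the entries at $x,y$ set to zero, and let $s'$ be $s$ with these entries exchanged. By Rule 0, $s^\circ\ne0$. Choose $g$ generic subject to $s\cdot g=0$ and $g_x=g_y$.

Two configurations then share a block exactly when their difference lies in the span of $s$ and $e_x-e_y$. Outside the bond, a block contains at most two patterns, and they differ by $s^\circ$. Each pattern fixes the number of particles on the bond. It contributes a *singlet*, if this number is 0 or 2, or a *doublet* coupled by $1/2$, if it is 1. The degenerate block of the lemma must contain both patterns.

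**Rule 1: if $s_x\neq0$ and $s_y=0$, then $s'\in\mathcal S$.** The block consists of a doublet and a singlet, and their configurations differ by $s$ and $s'$, up to a common sign. If $s'$ were a bond vector, the block would be tridiagonal and never degenerate. So the two parts are uncoupled, and degeneracy requires that they share an eigenvalue:

$$(s\cdot\eta+b_1)(s'\cdot\eta+b_2)=1/4,$$

with constants $b_1,b_2$. This polynomial is irreducible, so it equals $q$ up to a constant. Its top part contains $s'\cdot\eta$.

**Rule 2: let $y=x+1$ and $s_x=-s_y\ne0$, and suppose that $s^\circ$ is not a bond vector. Then $s'\in\mathcal S$. If also $s_{x-1}\ne s_{x+2}$, then $s^\circ\in\mathcal S$.** (Entries beyond the ends of an open chain count as zero.)

The block consists of two singlets or two doublets, which are uncoupled. Two singlets are degenerate on a hyperplane with top part $s^\circ\cdot\eta$. This is not proportional to $s\cdot\eta$, so the block of the lemma has two doublets. Up to a common shift, their eigenvalues are $u\pm r_1$ and $\pm r_2$, where

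$$
u=s^\circ\cdot\eta+\text{const},\qquad r_j^2=(\delta+b_j)^2+\tfrac14,\qquad\delta=\tfrac12(\eta_x-\eta_y).
$$

The constants $b_j$ are real. They arise from the interaction with the sites $x-1$ and $x+2$, and

$$
b_1-b_2=\tfrac\Delta2\,(s_{x-1}-s_{x+2}).\tag{S1}
$$

A common eigenvalue requires

$$
u^4-2u^2(r_1^2+r_2^2)+(r_1^2-r_2^2)^2=0,\tag{S2}
$$

so $q$ divides this quartic. Its top part is $(s^\circ\cdot\eta)^2(s\cdot\eta)(s'\cdot\eta)$.

If $b_1=b_2$, the quartic is $u^2(u^2-4r_1^2)$. The last factor is irreducible and must be $q$, which gives $s'\in\mathcal S$.

If $b_1\ne b_2$, the four roots $-b_j\pm i/2$ of $r_1^2$ and $r_2^2$ are distinct. Then none of $r_1^2$, $r_2^2$, $r_1^2r_2^2$ is a square in $\mathbb C(\delta)$. The Galois group changes the signs of $r_1$ and $r_2$ independently, so it permutes the four roots $u=\pm r_1\pm r_2$ transitively. The quartic is therefore irreducible and equals $q$, which gives $s',s^\circ\in\mathcal S$. This is the only place where $\Delta\ne0$ is used.

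**Descent.** Choose $s\in\mathcal S$ with the smallest number $2k$ of nonzero entries.

- If $k=1$, Rule 1 moves the two entries next to each other. This contradicts Rule 0.
- If $k\ge3$, $s^\circ$ is never a bond vector, so Rules 1 and 2 allow all permutations of the entries. Place $(1,1,-1,-1)$ on the sites $1,\dots,4$ and apply Rule 2 at $x=2$. This lowers $k$.
- If $k=2$, Rule 1 places the four entries on any four sites, keeping their order. If the first two have opposite signs, use the sites $2,3,4,6$ and $x=2$. Otherwise the middle two have opposite signs, and we use the sites $1,3,4,5$ and $x=3$. In both cases $s_{x-1}=0\ne s_{x+2}$, and $s^\circ$ is not a bond vector because $L\ge6$. Rule 2 lowers $k$.

Every case is contradictory, which proves Theorem 1. ∎

## S2. Details about the sum rule

Let $\partial=\sum_ic_i\,\partial/\partial h_i$, so that $\partial\hat H=\hat A$. By Theorem 1, the projection of the degenerate set along $c$ has measure zero. Almost every line parallel to $c$ therefore avoids that set. On such a line the ordered levels are analytic, with

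$$
\partial E_n=A_{nn},\qquad \kappa_n\equiv\partial^2E_n=2\sum_{m\ne n}\frac{A_{mn}^2}{E_n-E_m},\qquad\langle|\kappa_n|\rangle_n\le2\mathcal T .\tag{S3}
$$

Let $G(h)$ be bounded and absolutely continuous on almost every such line, with $\partial G$ integrable or nonnegative. Integrating along the chords of the cube $[-W,W]^L$ leaves only the boundary flux, so

$$
|\mathbb E\,\partial G|\le\frac{\sum_i|c_i|}{W}\sup|G|=\frac{2a}{W}\sup|G| .\tag{S4}
$$

**Upper bound.** Take $G=\langle(n-\frac{\mathcal D+1}2)A_{nn}\rangle_n$, for which $|G|\le a\mathcal D/4$. Symmetrizing Eq. (S3) in $m$ and $n$ gives

$$
\partial G=\frac1{\mathcal D}\sum_{m\ne n}A_{mn}^2\,\frac{n-m}{E_n-E_m}\ \ge\ \mathcal T .
$$

Equation (S4) gives the upper bound in Eq. (7). In particular, all curvatures are integrable.

**Noninteracting chain.** The upper bound does not need the non-crossing rule. The function $\sum_nnE_n$ is convex by Ky Fan's principle, so at a crossing $G$ can only jump upward. We may thus apply the argument to the $L\times L$ single-particle matrix, with levels $\varepsilon_\alpha$ and observable $\mathrm{diag}(c_i)$. For both of our observables $\sum_i|c_i|\max_j|c_j|=4$, and we get

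$$\mathbb E\sum_{\alpha\ne\beta}\frac{A_{\alpha\beta}^2}{|\varepsilon_\alpha-\varepsilon_\beta|}\le \frac{L^2}{W}.$$

A given transition is available in a fraction $L/[4(L-1)]\le1/3$ of the many-body states. This proves Eq. (4).

**Sum rule.** Put $f_n=E_n-\bar E_n$, so that $\partial f_n=A_{nn}-\bar A_n$. The widths of the groups add up to at most $B$, and each group has at most $2\mathcal D/M$ levels. Therefore

$$
\langle|f_n|\rangle_n\le 2B/M,\qquad\langle|\partial^2f_n|\rangle_n\le4\mathcal T .\tag{S5}
$$

Since $f_n$ has zero mean in each group, $G=\langle f_n\partial f_n\rangle_n=\langle f_nA_{nn}\rangle_n$ obeys $|G|\le2aB/M$. For the same reason,

$$
\partial G=V_M+\langle f_n\kappa_n\rangle_n=V_M+\frac1{\mathcal D}\sum_{m\ne n}A_{mn}^2\,\frac{f_n-f_m}{E_n-E_m}.
$$

Inserting the definition of $f_n$ gives Eq. (6), with $R=\mathbb E\,\partial G$ bounded by Eq. (S4).

**Lower bound.** For $w>0$ let $U(f)$ be $f/w$ clipped to $[-1,1]$. Take $G=\langle U(f_n)\,\partial f_n\rangle_n$, for which $|G|\le\sqrt{V_M}\le a$. Almost everywhere,

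$$
\partial G=\frac1w\big\langle(\partial f_n)^2\,\mathbf 1_{|f_n|<w}\big\rangle_n+\big\langle U(f_n)\,\partial^2f_n\big\rangle_n .
$$

By Eq. (S5), a fraction of at most $2B/(Mw)$ of the levels has $|f_n|\ge w$. Also $(\partial f_n)^2\le4a^2$. The first average is therefore at least $(V_M-\vartheta)_+$, where $\vartheta=8a^2B/(Mw)$. The second is at least $-4\mathcal T$. Equation (S4) now gives, for every $\vartheta>0$,

$$
\mathbb E\mathcal T\ge\frac{M\vartheta}{32a^2B}\,\mathbb E(V_M-\vartheta)_+-\frac{a^2}{2W}.\tag{S6}
$$

The choice $\vartheta=\mathbb EV_M/2$ proves the lower bound in Eq. (7). ∎

## S3. The role of the entropy

To prove Theorem 3 we show that a large group of eigenstates cannot be polarized on many sites. The argument is the entropic proof of Chang's inequality [16], applied to a quantum state.

Consider the uniform mixture of the $K$ eigenstates in one group. It has entropy $\ln K$ and commutes with $S^z_{\rm tot}$. Its reduced state at site $x$ is thus diagonal, with some magnetization $m_x$ and entropy $\ln2-\varphi(m_x^2)$.

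Subadditivity of the entropy, together with $K\ge\mathcal D/(2M)$ and $\mathcal D\ge2^L/\sqrt{2L}$, gives

$$
\sum_x\varphi(m_x^2)\le L\ln2-\ln K\le\ln\big(M\sqrt{8L}\big).\tag{S7}
$$

Let $X=e^{L\varphi(y)}/\sqrt{8L}$, which is less than $\mathcal D$. If $X<1$, the right-hand side of Eq. (8) is negative and there is nothing to prove. Otherwise take $M=\lfloor X\rfloor\ge X/2$.

The function $\varphi(y)=\sum_{k\ge1}y^k/[2k(2k-1)]$ is convex and increasing. Equation (S7) and Jensen's inequality therefore give $L^{-1}\sum_xm_x^2\le y$, for every group and every realization of the disorder.

Consequently, the site average of $V_M$ for the observables $\hat Z_x$ is at least $D-y$. Average Eq. (S6) over the sites, with $a=1$, and use the convexity of $(\cdot)_+$. Since $64\sqrt8<182$, this proves Eq. (8). ∎

## S4. Details about the weak-interaction and strong-disorder limits

**Weak interaction.** Let $\psi_\alpha$ be the single-particle eigenfunctions of the open chain. For every $W>0$, the Kunz–Souillard theorem [17] gives constants $C,\xi$, independent of $L$, such that

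$$\mathbb E\sum_\alpha|\psi_\alpha(x)\psi_\alpha(y)|\le Ce^{-|x-y|/\xi}.$$

Summing over $x$ and $y$ gives $\mathbb E\,L^{-1}\sum_\alpha\|\psi_\alpha\|_1^2\le1/d$ for some $d=d(W)>0$. Hölder's inequality gives $\|\psi_\alpha\|_4^4\ge\|\psi_\alpha\|_1^{-2}$. By Jensen's inequality, $\mathbb E\,L^{-1}\sum_\alpha\|\psi_\alpha\|_4^4\ge d$.

At $\Delta=0$ the diagonal elements of $\hat Z_x$ are $\sum_\alpha\psi_\alpha(x)^2(2\nu_\alpha-1)$, where $\nu_\alpha$ are the occupations of the orbitals. At half filling, distinct factors $2\nu_\alpha-1$ have correlation $-1/(L-1)$. Hence

$$\mathbb ED\ge d-\frac1{L-1}\qquad(\Delta=0).$$

The many-body spectrum at $\Delta=0$ is almost surely simple, because $\mathrm{Disc}\not\equiv0$. By dominated convergence, $\mathbb ED$ is continuous at $\Delta=0$. Equation (8) with $y=d/2$ and $\vartheta=d/4$ proves Eq. (10) for any $c(W)<d/4$.

**Strong disorder.** We use Theorem 1 of Ref. [8]. It concerns open chains

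$$
H'=\sum_x\theta_x\hat Z_x+\sum_xK_x\hat Z_x\hat Z_{x+1}+\sum_I(\gamma/2)^{|I|}\hat W_I .
$$

Here the $\theta_x$ are independent and uniform in $[0,1]$, $|K_x|<1$, and $\hat W_I$ is a Hermitian operator of norm at most one on the interval $I$. The theorem provides constants $\gamma_0,c,c'>0$ such that for $\gamma<\gamma_0$ the following holds with probability at least $e^{-\gamma^{c'}L}$. There is a unitary $\hat U$ with $\hat U^\dagger H'\hat U$ diagonal and, in particular,

$$\hat\tau_x\equiv\hat U\hat Z_x\hat U^\dagger=\sum_{r\ge0}\hat O_r,\qquad\|\hat O_r\|\le\gamma^{cr},$$

where $\hat O_r$ is supported within distance $r$ of $x$.

The operator $H'=\hat H/W+\hat S^z_{\rm tot}$ has this form, with $K_x=\Delta/(4W)$ and $\gamma=\sqrt{2/W}$. Its spectrum is almost surely simple in the full Hilbert space, by the same discriminant argument. Thus $\hat\tau_x$ commutes with $\hat S^z_{\rm tot}$ and equals $\pm1$ on each eigenstate of $\hat H$.

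Let $\epsilon_1=\gamma^c/(1-\gamma^c)$. Take the Hermitian part of the expansion and average it over rotations about the $z$ axis. This shows that $\|\hat\tau_x-b_0-b_1\hat Z_x\|\le\epsilon_1$ for some real $b_0,b_1$. Half of the eigenvalues of $\hat\tau_x$ are $+1$ and half are $-1$. Weyl's inequality then gives

$$\|\hat\tau_x-\mathrm{sgn}(b_1)\hat Z_x\|\le2\epsilon_1 .$$

On this event $|(Z_x)_{nn}|\ge1-2\epsilon_1$ for all $x$ and $n$, so $D\ge1-4\epsilon_1$. Equation (8) with $\vartheta=\epsilon_1$ and $y=1-6\epsilon_1$ yields

$$
\mathbb E\mathcal T_{\rm loc}\ge\frac{\epsilon_1^2}{182\sqrt L\,B}\,e^{L[\varphi(1-6\epsilon_1)-\gamma^{c'}]}-\frac1{2W}.
$$

Together with the upper bound in Eq. (7), this proves Eq. (11) with $\epsilon(W)=\ln2-\varphi(1-6\epsilon_1)+\gamma^{c'}$.

**Imbalance at $W\to\infty$.** Write $h=Wz$ with $z\in[-1,1]^L$, and take derivatives with respect to $z$. By Eq. (S3), the levels of $\hat H/W$ satisfy $\langle|\kappa_n|\rangle_n\le2W\mathcal T$. Up to a common linear function, they converge uniformly to the ordered values of $z\cdot\sigma$.

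On almost every line, no three of these values meet at one energy. A crossing of two configurations with difference $s$ changes the slopes of two ordered levels by $|c\cdot s|$ each. Such crossings occur at the mean rate $|c\cdot s|\,\rho_s(0)$, where $\rho_s$ is the probability density of $s\cdot z$.

The total variation of the slope is lower semicontinuous under uniform convergence. Fatou's lemma therefore gives

$$
\liminf_{W\to\infty}2W\,\mathbb E\mathcal T\ge\frac1{\mathcal D}\sum_{\sigma\ne\sigma'}\big[c\cdot(\sigma-\sigma')\big]^2\rho_{\sigma-\sigma'}(0),
$$

where the sum runs over ordered pairs.

Each $\rho_s$ is symmetric and unimodal, with variance at most $L/3$, so $\rho_s(0)\ge1/(2\sqrt L)$. For the imbalance,

$$\sum_{\sigma,\sigma'}\big[c\cdot(\sigma-\sigma')\big]^2=\frac{2\mathcal D^2L}{L-1}\ge 2\mathcal D^2 .$$

This proves Eq. (12). ∎
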